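# The Brown–Erdős–Sós $(k+2,k)$-problem for every even $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n;k+2,k)$ be the maximum number of edges in an $n$-vertex 3-graph in which no $k$ edges span at most $k+2$ vertices. We determine $\pi(k)=\lim f(n;k+2,k)/n^2$ for every even $k\ge 8$, which are the cases that remained open. In particular $\pi(8)=3/16$, as conjectured by Pikhurko and Sun. The proofs use no computer calculations.

## 1. Introduction

Brown, Erdős and Sós [2] conjectured in 1973 that the limit $\pi(k)$ exists, and Delcourt and Postle [4] proved this. The following values were known.

- $\pi(2)=1/6$ [2], and $\pi(3)=1/5$ by Glock [5].
- $\pi(4)=7/36$, by Glock, Joos, Kim, Kühn, Lichev and Pikhurko [6].
- $\pi(5)=\pi(7)=1/5$ and $\pi(6)=61/330$, by Glock, Kim, Lichev, Pikhurko and Sun [7].
- Chao, Huang and Liu [3] determined $\pi(k)$ for all odd $k$, as well as the analogous limits in all uniformities $r\ge4$. (We rely on the account of their work in [1], and do not use it in any proof.)
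- $\pi(9)=1/5$ was obtained independently by Bodnár, Pikhurko, Sun, Wang and Zeng [1].

No value was known for even $k\ge8$. For $k=8$ the best bounds were
$$\frac3{16}\le\pi(8)\le\frac{5053}{26544}.$$
The lower bound is due to Pikhurko and Sun [9], who conjectured that it is sharp. The upper bound is the computer-assisted result of [1].

We settle all the remaining cases. Define integers $a_0,a_1,\ldots=1,2,13,166,3324,\ldots$ by the formal identity
$$\sum_{i\ge0}a_ix^i(1-x)^{2i^2+3i+2}=1.$$
For $12\mid k$ put
$$N_k=3+4\,[x^{k/4-2}]\sum_{i\ge0}(i+1)^2a_ix^i(1-x)^{2i^2+3i+1}.\tag{1}$$
This is the number of edges of an explicit 3-graph described in Section 3. For example, $N_{12}=31$ and $N_{24}=83431$.

**Theorem 1.** For every even $k\ge8$,
$$\pi(k)=\begin{cases}3/16&\text{if }3\nmid k,\\ 2/11&\text{if }k\equiv6\pmod{12},\\ N_k/(6N_k-2)&\text{if }12\mid k.\end{cases}$$

Thus $\pi(8)=\pi(10)=3/16$, $\pi(12)=31/184$ and $\pi(18)=2/11$. Along the multiples of 12, $\pi(k)$ tends to $1/6$.

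As in [1, 6, 7, 9], the upper bounds come from weighting pairs of vertices. Those papers merge edges into clusters and analyse the possible clusters. We instead take a minimal counterexample and delete a largest configuration that can be extended to almost twice its size (Lemma 4). This works uniformly in $k$ and leaves a simple structure.

The constructions build on the three-edge configuration of [9], on the idea from [6, 7] of placing shared pairs in a sparse random graph, and on the examples for $k=4,6$ in [6, 7].

## 2. Blocks, cores and weights

Throughout, $k\ge8$ is even. We identify a 3-graph with its edge set, so *disjoint* means edge-disjoint. We write $A+B$ for a union, $e$ for $\{e\}$, and $v(S)=|V(S)|$. The *shadow* of a 3-graph is the set of pairs lying in its edges.

A 3-graph $G$ is *sparse* if $v(S)\ge|S|+2$ for all $S\subseteq G$ with $1\le|S|\le k$. Such a set attaining equality is a *block*, or a *$j$-block* if it has $j$ edges. A block *claims* every pair of its vertices. Let $P_{\le t}(G)$ be the set of pairs claimed by blocks of size at most $t$. We call $G$ *admissible* if it is sparse and has no $k$-block.

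We use two published results.

**Theorem A** ([4]; see also [10, Lemma 5]). If $\mathrm{ex}(n)$ is the maximum size of an admissible 3-graph on $n$ vertices, then $\pi(k)\le\limsup \mathrm{ex}(n)/n^2$.

**Theorem B** ([6, Theorem 3.1], in the form stated in [7]). Every nonempty admissible $F$ satisfies $\pi(k)\ge |F|/(2|P_{\le k/2}(F)|)$.

A 2-block $\{xuv,yuv\}$ is a *diamond*, with *spine* $uv$ and *tip pair* $xy$. Two further blocks are important.

- $R=\{123,245,345\}$ is a diamond together with a *root* edge $123$ through its tip pair. Its *far pairs* are $14$ and $15$. We have $|P_{\le2}(R)|=8$.
- $Q=\{134,234,156,256\}$ consists of two diamonds with the same tip pair. Its four *cross pairs* join the two spines. We have $|P_{\le2}(Q)|=11$.

A block $B$ is *attached* to a block $U$ *at* a pair $p$ if they are disjoint and both claim $p$. Every 3-block is a diamond with an attached edge. If it is not a copy of $R$, it has seven shadow pairs and at least two tip pairs outside its shadow, and each of its edges lies in a diamond.

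For $S\subseteq U$, we say that $S$ *frees* $p$ in $U$ if $p$ is claimed by $U$ but by no block of $U\setminus S$.

**Lemma 2.** The following hold in a sparse 3-graph $G$.

(a) Suppose blocks $A,B$ claim a common pair and $|A+B|\le k$. Then $A+B$ is a block. Moreover, either $A,B$ are disjoint and share exactly two vertices, or $A\cap B$ is a block with vertex set $V(A)\cap V(B)$.

(b) Suppose $B_1,\dots,B_m$ are attached to $U$ at distinct pairs and $|U|+\sum|B_i|\le k$. Then they are pairwise disjoint, and their union with $U$ is a block.

(c) If $S$ frees $p$ in $U$, then every block $B\subseteq G\setminus S$ that claims $p$ and satisfies $|B|+|U|\le k$ is attached to $U$.

*Proof.* In (a) we have $|V(A)\cap V(B)|\ge|A\cap B|+2$, so $v(A+B)\le|A+B|+2$. Sparseness forces equality throughout. In (b), if $B_i$ and $B_j$ shared an edge, then $B_i+B_j$ would be a block disjoint from $U$ and sharing at least three vertices with it, contrary to (a). In (c), a nonempty $B\cap U$ would be a block of $U\setminus S$ claiming $p$. ∎

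In particular, if $|U|\le k-2$, a diamond whose tip pair is claimed by $U$ is contained in $U$ or attached to it.

We use Lemma 2 constantly, often without mention. Whenever we build a sequence of blocks whose sizes could exceed $k$, the sequence of sizes passes through $k$. Reaching $k$ already contradicts admissibility, so the lemma is needed only within its stated range.

For $s\le k$, a *ladder from $s$ to $t$* is a nested sequence of blocks whose sizes are all the numbers $s,s+2,s+4,\dots$ not exceeding $\min(t,k)$.

### Cores

Let $d\in\{2,6,12\}$ divide $k$, and let $G$ be admissible. A *$d$-core* is a block $C$ with $d\mid|C|$ that lies in an $s$-block for every multiple $s$ of $d$ with
$$|C|\le s\le\min(2|C|-d,\,k).$$
Every $d$-block is a $d$-core. Since there is no $k$-block, every $d$-core has size at most $k/2$.

The next lemma is a special case of a theorem of Lemke and Kleitman [8].

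**Lemma 3.** For $d\in\{2,6,12\}$, every list of $d$ divisors of $d$ has a sublist with sum $d$.

*Proof.* This is clear for $d=2$. Otherwise keep the even terms as singletons and pair off equal odd terms. If a 1 and a 3 remain, pair them too. This gives at least $d/2$ groups with even sums.

For $d=6$ these sums are 2 or 6, apart from at most one 4, and any three of them have a subsum equal to 6. For $d=12$, halve the sums and apply the case $d=6$. ∎

Fix a $d$-core $C$ of maximum size $a$. A *packet of size $b$* is a family of blocks attached to $C$ at distinct pairs, of total size $b$, such that:

- $d\mid b$ and $a+b\le k$;
- for every multiple $s$ of $d$ with $b\le s\le\min(2b-d,k-a)$, the blocks can be enlarged to blocks of $G\setminus C$ of total size $s$.

An attached $d$-core of $G\setminus C$ is a packet. So is any family of total size $d$ attached at distinct pairs.

Call a pair claimed by $C$ *lost* if it is claimed in $G\setminus C$ by a $d$-core or by a block whose size divides $d$.

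**Lemma 4.** If packets of sizes $b_1\ge\dots\ge b_r$ use disjoint sets of pairs, then
$$\sum_{i\ge2}(2b_i-d)<a,$$
and so $r\le a/d$. At most $a+d-1$ pairs are lost. If exactly $a+d-1$ are lost, all of them lie in the shadow of $G\setminus C$.

*Proof.* Let $C'$ be the union of $C$ and the first packet. We enlarge the first packet, and either omit or use (possibly enlarged) each other packet. The first contributes any multiple of $d$ in $[b_1,2b_1-d]$. The $i$th contributes 0 or any multiple of $d$ in $[b_i,2b_i-d]$.

Since $b_i\le b_1$, the possible sums include all multiples of $d$ from $b_1$ to $\sum_i(2b_i-d)$. By Lemma 2(b), each such sum $s\le k-a$ gives an $(a+s)$-block containing $C'$. If the displayed inequality failed, $C'$ would be a larger $d$-core.

Choose a witnessing block for each lost pair. By Lemma 3, any $d$ witnesses include a packet, so there are fewer than $a+d$ lost pairs. Suppose there are $a+d-1$ and some witness is not a single edge. That witness and any $d-1$ others include a packet with at most $d-1$ members. The remaining witnesses give $a/d$ further packets, a contradiction. ∎

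### Weights

Fix a set of $n$ vertices. In each upper bound we define weights $w_G(p)\in[0,1]$ on its pairs that do not decrease when edges are added. We then prove that every admissible $G$ satisfies
$$W(G):=\sum_pw_G(p)\ge\rho|G|.\tag{2}$$
Since $W(G)\le\binom n2$, Theorem A gives $\pi(k)\le1/(2\rho)$.

The *gain* of a nonempty $S\subseteq G$ is $W(G)-W(G\setminus S)$. We call $S$ *reducible* if its gain is at least $\rho|S|$. A counterexample to (2) with fewest edges has no reducible set.

## 3. Constructions

### 3.1 The values $3/16$ and $2/11$

**Lemma 5.** Let $(m,\rho)$ be $(3,8/3)$ or $(4,11/4)$. For $2\le t\le k/2$ and $\eta>0$ there is a nonempty sparse $F$ such that every block has size 1, 2 or a multiple of $m$, and $|P_{\le t}(F)|\le(\rho+\eta)|F|$.

*Proof.* For $t=2$ take $R$ or $Q$. Given $F$ for $(t,\eta/2)$, we construct $F'$ for $(t+1,\eta)$.

Let $v=v(F)$, let $Z$ be the set of pairs of $V(F)$ outside $P_{\le t}(F)$, and put $z=|Z|$. Fix $\delta=1/(2k(z+1))$ and $L>2z/\eta$. Replace each vertex of $F$ by a class of $n$ vertices, with $n$ large. Every transversal carries a copy of $F$, with its own $z$ *$Z$-pairs*.

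Form a random graph $\Gamma$ by keeping each possible $Z$-pair independently with probability $n^{-\delta}$. Then select each copy whose $Z$-pairs all lie in $\Gamma$ independently with probability $Ln^{2-v+\delta(z-1)}$. In expectation, $|\Gamma|=zn^{2-\delta}$ and $Ln^{2-\delta}$ copies are selected.

For $2\le j\le k$, the expected number of families of $j$ selected copies with $u$ vertices and $jz-y$ distinct $Z$-pairs is
$$O\big(n^{u-j(v-2)+\delta(y-j)}\big).$$
Call a family *bad* if $u\le j(v-2)+1$, or if $u=j(v-2)+2$ and $y\le j-2$. The expected number of bad families is $o(n^{2-\delta})$. Delete one copy from each. For some outcome, $M>2|\Gamma|/\eta$ copies remain. Any two share at most two vertices, so they are disjoint. Let $F'$ be their union.

Suppose that $j$ remaining copies, $2\le j\le k$, span exactly $j(v-2)+2$ vertices. Join two of them if they share a $Z$-pair, and order each component so that every copy after the first is joined to an earlier one. As no subfamily is bad, each such copy shares exactly two vertices with the union of the earlier ones in its component. Hence $y$ is $j$ minus the number of components. Since $y\ge j-1$, there is one component, so every copy shares a $Z$-pair with another.

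Now let $S\subseteq F'$, with $1\le|S|\le k$, meet the copies $F_1,\dots,F_j$ in nonempty sets $S_1,\dots,S_j$. Then
$$j(v-2)+2\le v(F_1+\dots+F_j)\le v(S)+\sum_i\big(v-v(S_i)\big).$$
It follows that $v(S)\ge2+\sum_i(v(S_i)-2)\ge|S|+2$, so $F'$ is sparse.

If equality holds and $j\ge2$, then each $S_i$ is a block and contains every vertex that $F_i$ shares with the other $j-1$ copies. So $S_i$ claims a $Z$-pair, which gives $|S_i|>t$ and $m\mid|S_i|$. Thus every block meeting several copies has size divisible by $m$ and larger than $t+1$. Finally,
$$|P_{\le t+1}(F')|\le M|P_{\le t}(F)|+|\Gamma|\le(\rho+\eta)|F'|.\qquad∎$$

If $m\nmid k$, these 3-graphs are admissible. Theorem B gives $\pi(k)\ge3/16$ when $3\nmid k$, and $\pi(k)\ge2/11$ when $4\nmid k$.

### 3.2 Multiples of 12

A *bush* is built from one edge, its *root*, by successively adding diamonds. Each diamond has two new vertices as its spine and two old vertices as its tip pair, and this pair must lie in no edge other than the root. The root and the diamonds are the *parts* of the bush.

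Define an infinite 3-graph $F_\infty$ as follows. Start with $R$. In each round, for every pair $p$ of existing vertices that is outside the shadow and has no diamond yet, add a diamond $D_p$ with tip pair $p$ and a new spine. The pairs outside the shadow of $F_\infty$ are called *open*.

An *ideal* is a finite union of $R$ and diamonds $D_p$ that contains, along with each $D_p$, the diamonds whose spines meet $p$. Ideals are bushes, and they are closed under union and intersection. One can pass from an ideal to any ideal containing it by adding one diamond at a time.

**Lemma 6.** Every nonempty subset $S$ of a bush satisfies $v(S)\ge|S|+2$. If equality holds, then $S$ is a single edge or a union of parts. If the bush is an ideal, equality holds only for single edges, the diamonds of the construction, and ideals.

*Proof.* Build $S$ by going through the parts in order. After the first part that meets $S$, the vertices outnumber the edges by two. Each later part that meets $S$ adds at least two vertices and at most two edges. This proves the inequality. Equality requires each later part to be taken whole, with its tip pair among the vertices already present.

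Consequently nothing can follow a first contribution that is a single non-root edge. In an ideal, nothing can follow a first contribution that is a diamond either. The root can be followed only by the diamond of $R$, and from then on we always have an ideal. ∎

Let $i(I)$ be the number of diamonds $D_p$ in an ideal $I$. If $i(I)=i$, then $I$ has $2i+3$ edges and $5i+8$ shadow pairs. Its vertex set therefore contains $t_i=2(i+1)^2$ open pairs. Exactly $t_i-i$ of these are *available*, meaning that $D_p\not\subseteq I$.

For an open pair $p$, let $I_p$ be the least ideal with $p\subseteq V(I_p)$, and call $|I_p|$ the *level* of $p$. There are two pairs of level 3 and twelve of level 5. Every odd level $c\ge5$ has at least six pairs: take $p$ of level $c-2$ and join a spine vertex of $D_p$ to a vertex of $V(I_p)\setminus p$.

Let $12\mid k$ and $h=k/2-1$. Let $\nu$ be the number of open pairs of level at most $h$. Let $F_k$ be the ideal formed by $R$ and the diamonds of these pairs, and put $N=|F_k|=2\nu+3$.

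By Lemma 6, $F_k$ is admissible and $|P_{\le k/2}(F_k)|=(5\nu+8)+\nu=3N-1$. Theorem B gives
$$\pi(k)\ge\frac{N}{6N-2}.$$

**Lemma 7.** (a) $N$ is the number $N_k$ in (1).

(b) Let $p$ have level $c$ with $k/4<c\le h$. Then at most $\nu/7$ open pairs $q$ of level at most $h$ satisfy $q=p$ or $D_p\subseteq I_q$.

*Proof.* Let $a_i(J)$ be the number of ideals $I\supseteq J$ with $i(I)=i$. We claim that for every ideal $J$,
$$\sum_ia_i(J)\,x^i(1-x)^{t_i-i}=x^{i(J)}.\tag{3}$$
Expand the factor $(1-x)^{t_i-i}$ over sets of available pairs, and add their diamonds to $I$. The left side becomes $\sum(-1)^{|Y|}x^{i(L)}$. Here $L\supseteq J$ is an ideal, and $Y$ is any set of diamonds of $L\setminus J$ whose spines meet no tip pair of $L$. If $L\ne J$, there is at least one such diamond, so the terms for $L$ cancel. This proves (3).

Comparing coefficients in (3) shows that $a_i(J)$ depends only on $i$ and $|J|$, and that $a_i(R)=a_i$. Apply (3) to $J+I_q$ and sum over all open pairs $q$:
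$$\sum_qx^{i(J+I_q)}=\sum_it_i\,a_i(J)\,x^i(1-x)^{t_i-i}.\tag{4}$$
For $J=R$, the sum of the coefficients up to $x^{k/4-2}$ is $\nu$. This gives (a).

By (4), the number $g(J,m)$ of open pairs $q$ with $|J+I_q|\le m$ depends only on $|J|$ and $m$. Put $I=I_p$ and write $c=2i+3$, where $i\ge1$. The ideal $I$ has $s=2i^2+3i+2\ge7i$ available pairs. For each available pair $p'$ let
$$Z(p')=\{q:\ |I+I_q|\le h,\ D_{p'}\subseteq I_q\}.$$
For odd $m\le h$, exactly $g(I+D_{p'},m)-g(I,m-2)$ members of $Z(p')$ have $|I+I_q|=m$. So all the sets $Z(p')$ have the same size.

Since $h\le2c-3$, each $q$ lies in at most $(h-c)/2\le i$ of these sets. The available pairs themselves lie in none. Hence $s|Z(p)|\le i(\nu-s)$, and the number in (b) is at most $1+|Z(p)|\le i\nu/s\le\nu/7$. ∎

## 4. The upper bound $3/16$

We prove (2) with $\rho=8/3$ for every even $k\ge8$. Call a 3-block *extendable* if it lies in a 5-block. Set
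$$w_G(p)=\begin{cases}1&\text{if an edge or a 2-core claims }p,\\ 1/6&\text{otherwise, if an extendable 3-block claims }p,\\0&\text{otherwise.}\end{cases}$$
Let $G$ be a minimal counterexample.

### Step 1: every 2-core is a diamond

Let $C$ be a largest 2-core, of size $a\ge4$, with $m$ lost pairs. By Lemma 4, $m\le a+1$. The gain of $C$ is at least $\frac56\big(\binom{a+2}2-m\big)$. This is at least $8a/3$ if $a\ge6$, or if $a=4$ and $m\le2$. So $a=4$ and $3\le m\le5$.

Call a pair claimed by $C$ *light* if it has weight $1/6$ in $G\setminus C$. An edge and an extendable 3-block of $G\setminus C$, attached at distinct pairs, form a packet of size 4.

Suppose there are two light pairs. If two lost pairs lie in the shadow of $G\setminus C$, we obtain two packets of size 4. Otherwise two lost pairs carry cores, and a third lost pair gives a third packet, either alone or with a light pair. Both outcomes contradict Lemma 4. So there is at most one light pair. If $m\le4$, the gain of $C$ is then at least $11-1/6>32/3$.

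Hence $m=5$, and edges $e_1,\dots,e_5$ are attached to $C$ at distinct pairs. The 6-block $U=C+e_1+e_2$ lies in an 8-block, so $k\ge10$. Since $U$ is not a core, it lies in no 10-block.

The 15 pairs claimed by $C$ and the four other pairs in $e_1,e_2$ have weight 1. Sixteen of these lie in none of $e_3,e_4,e_5$. If one of the sixteen had positive weight in $G\setminus U$, a block of size at most 4 would be attached to $U$ there. With some of $e_3,e_4,e_5$, it would extend $U$ to a 10-block. So $U$ has gain at least 16 and is reducible, a contradiction.

We now know the following.

- **(A1)** No 4-block lies in a 6-block.
- **(A2)** There is no ladder from 6 to 10.

By (A1), no pair in the shadow of a set $S$ is claimed by an extendable 3-block of $G\setminus S$.

### Step 2: no edge is attached to a 3-block $T$ at a pair of $P_{\le2}(T)$

Suppose $f$ is such an edge. Put $C=T+f$ and $X=P_{\le2}(C)$. There are two types.

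- **(I)** $C=D+e+f$, where $e$ and $f$ are both attached to the diamond $D$.
- **(II)** $T=D+e$ is a copy of $R$ with root $e$, and $f$ meets $e$ in a pair other than the tip pair of $D$.

If $C$ has type I and both $e,f$ are attached at shadow pairs of $D$, then $X$ consists of nine shadow pairs of $C$ and at least three others. In all other cases it consists of ten shadow pairs and at least one other.

By (A1), no diamond is attached to $C$. If no edge is attached at a pair of $X$, the gain of $C$ is at least $\min(9+15/6,\,10+5/6)>32/3$. So some edge $g$ is attached to $C$ at a pair $q\in X$. Let $K=C+g$. All 3-blocks in $K$ are extendable, and we have:

> $(*)$ If $S\subseteq K$ frees a pair $p$ in $K$, and a 3-block $T_0\subseteq C$ claims $p$, then $w_{G\setminus S}(p)=0$.

Indeed, by Lemma 2(c), an edge or diamond of $G\setminus S$ claiming $p$ would be attached to $K$, contradicting (A1). An extendable 3-block $T'$ with 5-block $K'$ would give the ladder $T_0+T'\subset K+T'\subset K+K'$, contradicting (A2).

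*Type I.* Let $x,y$ be the vertices of $e,f$ outside $V(D)$. The 14 pairs of $V(C)$ other than $xy$ are claimed by $D+e$ or $D+f$. If $q=xy$, then by $(*)$ the gain of $C$ is at least $10+4/6=32/3$.

Otherwise we may assume that $D+e$ claims $q$, and we delete $K$. The 14 pairs drop to weight 0 by $(*)$. So do the two other pairs of $g$, by (A1) applied to $D+e+g\subset K$ and the remark after (A2). If $xy\notin X$, the gain is at least $13+3/6$. If $xy\in X$, it is at least $12+4/6+5/6$. Both exceed $40/3$. So type I does not occur.

*Type II.* Since type I does not occur, $D$ does not claim $q$. So $q$ is claimed by the diamond $e+f$. Then $D$ frees in $K$ its five shadow pairs and the two far pairs of $T$. By $(*)$, its gain is at least $5+2/6=16/3$, so $D$ is reducible.

### Step 3: distributing the weight

Choose a maximal family $\mathcal T$ of disjoint 3-blocks. The remaining edges contain no 3-block, so they split into *pieces*, which are single edges and diamonds. The pieces have disjoint shadows, and no tip pair of a piece lies in the shadow of a piece. By (A1), at most two diamonds of $G$ have the same tip pair.

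By Step 2, for $T\in\mathcal T$ no edge outside $T$ contains a pair of $P_{\le2}(T)$. By (A1), two members of $\mathcal T$ have no common tip pair. We distribute weight as follows.

- Every piece and every member of $\mathcal T$ takes the weight of its shadow pairs.
- A member of $\mathcal T$ that is not a copy of $R$ takes $1/2$ from each of two of its tip pairs.
- A diamond piece whose tip pair is outside the shadow of $G$ takes $1/3$ from that pair.
- Any other diamond piece $D$ has its tip pair in an edge $e$ of some $T\in\mathcal T$. It takes $1/6$ from each far pair of $D+e$, which is extendable to $D+T$.

Single-edge pieces receive 3, diamond pieces receive $16/3$, and members of $\mathcal T$ receive 8. It remains to check that no pair gives more than its weight.

A far pair $p$ in the last rule lies in no edge $f$, since otherwise $D+e+f\subset D+T+f$ contradicts (A1). Suppose that $p$ is also used in that rule by another piece $D'$, with corresponding $e'\in T'$. If $T'=T$, this is impossible because the spines of $D$ and $D'$ are disjoint from each other and from $V(T)$. If $T'\ne T$, then $D+e+D'+e'$ starts a ladder from 6 to 10, contradicting (A2).

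So a shadow pair gives 1. A tip pair outside the shadow gives at most $1/2+1/3+1/6=1$. Any other pair gives at most $1/6$, and only if an extendable 3-block claims it. Thus $W(G)\ge\frac83|G|$, a contradiction. Hence $\pi(k)\le3/16$. ∎

## 5. The upper bound $2/11$

Let $6\mid k$ and $k\ge18$. We prove (2) with $\rho=11/4$. Set
$$w_G(p)=\begin{cases}1&\text{if a block of size at most 3 or a 6-core claims }p,\\ 1/12&\text{otherwise, if a 5-block, or a 9-block lying in a 15-block, claims }p,\\0&\text{otherwise.}\end{cases}$$
Let $G$ be a minimal counterexample.

### Step 1: there is no 6-core

Let $C$ be a largest 6-core, of size $a$, with $m\le a+5$ lost pairs. Its gain is at least $\frac{11}{12}\big(\binom{a+2}2-m\big)$. This is at least $11a/4$ unless $a=6$ and $m=11$.

In that case eleven edges are attached to $C$ at distinct pairs. Suppose another pair claimed by $C$ has positive weight in $G\setminus C$, witnessed by a block $B$.

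- If $|B|=5$, adding one and then six more of the edges to $C+B$ gives sizes 12 and 18.
- If $|B|=9$, adding three edges, then six more, and then enlarging $B$ gives sizes 18, 24 and 30.

Either way there is a larger core or a $k$-block. So the gain of $C$ is at least $17>33/2$, a contradiction.

In particular, $G$ has no 6-block and no 12-block inside an 18-block. It also has no ladder from an even $s\le18$ to 30.

### Step 2: a first distribution

Choose $\mathcal T$ and the pieces as in Section 4. Since there is no 6-block, no pair is claimed by two members of $\mathcal T$, and at most two diamonds have the same tip pair.

Each piece takes the weight of its shadow pairs. Each diamond piece also takes $1/2$ from its tip pair. Each $T\in\mathcal T$ takes what remains on its ten pairs. Diamond pieces receive the required $11/2$, and single-edge pieces have a surplus of $1/4$. Each $T$ needs $33/4$.

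Suppose an edge of a piece is attached to $T$. As there is no 6-block, no diamond piece is attached to $T$ at its tip pair, and at most two edges are attached to $T$. If two are attached at distinct pairs, both must be single-edge pieces. So only two kinds of $T$ fall short.

- A *link* has two single-edge pieces attached, and deficit $1/4$.
- A *crowded* $T$ claims the tip pairs of $x\ge4$ diamond pieces, and has deficit $x/2-7/4$.

### Step 3: links

Regard the links as the edges of a multigraph whose vertices are the single-edge pieces. It has no cycle of length at most 4. Indeed, deleting one link from such a cycle leaves a block to which that link is attached at two pairs, contrary to Lemma 2(a).

A component with more edges than vertices would therefore have at least six vertices and a vertex of degree at least 3. It would contain a six-vertex tree with at least three leaves. Deleting three leaves gives a subtree that corresponds to a 9-block. Adding the three links to those leaves gives nested blocks of sizes 12, 15 and 18, which is impossible.

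So there are no more links than single-edge pieces, and the surpluses of those pieces pay for the links.

### Step 4: crowded blocks

Let $T$ be crowded. For each of its $x$ diamonds $D$, consider the six pairs joining the spine of $D$ to $V(T)\setminus V(D)$. These $6x$ *candidates* are distinct. Each is claimed by a 5-block $T+D$, and lies outside the shadow of $G$ because there is no 6-block.

Call a candidate *full* if it is the tip pair of two diamond pieces. If at most three candidates are full, discard them. Otherwise call $T$ *large*, and replace each full candidate by a cross pair of the copy of $Q$ formed by its two diamonds. As there is no 6-block, no cross pair is a tip pair, and at most one of the four is in the shadow. We choose one outside the shadow. It is claimed by the 9-block $T+D+Q$, which extends to a 15-block using three more of the $x$ diamonds.

Each resulting candidate $p$ thus comes with a block $A_p$ of size 5 or 9. The candidates of $T$ are still distinct, because in $A_p+A_{p'}$ each added diamond brings a new spine. By adding diamond pieces one at a time, we can extend $A_p$ to a ladder to 11, and to 27 if $T$ is large.

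Suppose $p$ is also a candidate of another crowded $T'$, with block $A'$. Then $A_p+A'$ consists of $T$, $T'$ and diamond pieces, so it has even size at most 18. If $T$ or $T'$ is large, we obtain a ladder to 30. Otherwise the size is at most 10. Since $T$ and $T'$ claim no common pair, their diamonds are distinct, and we obtain a ladder to 22. Both are impossible.

Next consider candidates $p$ of $T$ that are claimed by other members $T'$ of $\mathcal T$. If $T$ is large there are none, since $A_p+T'$ would start an even ladder to 30. Otherwise there are at most two. Indeed, any three candidates are claimed by a 9-block made of $T$ and three of its diamonds, and attaching three 3-blocks to it gives sizes 12, 15 and 18.

So $T$ has at least $6x-5$ candidates of its own that no member of $\mathcal T$ claims. Each has unused weight at least $1/12$, and $(6x-5)/12>x/2-7/4$. All deficits are paid, a contradiction. Hence $\pi(k)\le2/11$. ∎

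## 6. The upper bound for multiples of 12

Let $12\mid k$, and let $h$, $\nu$ and $N$ be as in Section 3.2. We prove (2) with $\rho=3-1/N$.

A block of odd size $c$ is *long* if $5\le c\le k/4$ and it starts a ladder to $6c-11$. Set
$$w_G(p)=\begin{cases}1&\text{if a block of size 1, 2, 3 or 6, a long block, or a 12-core claims }p,\\ 9/14&\text{otherwise, if a 4-block claims }p,\\1/7&\text{otherwise.}\end{cases}$$
Let $G$ be a minimal counterexample. We use the following observation:
$$\text{if $s$ is even and $b$ is the least multiple of 12 with $b\ge s$, then }2b-12\le2s+8.\tag{5}$$

### Step 1: there is no 12-core

Let $C$ be a largest 12-core, of size $a$. Consider two long blocks of $G\setminus C$ attached at distinct pairs, of total size $s$. Then $10\le s\le k/2$, so $6s-22\ge2s+8$. The number $b$ in (5) is at most $k-a$. Hence the two blocks, enlarged along their ladders to total size $b$, form a packet.

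Any twelve lost pairs also give a packet. By Lemma 4, at most $a+12$ pairs claimed by $C$ are lost or claimed by a long block of $G\setminus C$. So the gain of $C$ is at least $\frac67\big(\binom{a+2}2-a-12\big)>3a$, a contradiction.

Thus there is no 12-block. By (5), there is no ladder from an even $s$ to $2s+8$. This has two consequences. In both, "glued" means that the relevant unions are blocks and that sizes add, whenever the total size is at most $k$.

- **(L1)** The ladder of a long block cannot be glued to a block of odd size $u\le7$. For $c=5$ this would give a 12-block. For $c\ge7$ we have $6c-11+u\ge2(c+u)+8$.
- **(L2)** The ladders of two long blocks cannot be glued together, either directly ($u=0$) or through a block of size $u\in\{4,6\}$. Indeed, $u+6(c+c')-22\ge2(u+c+c')+8$.

### Step 2: there is no 6-block

Let $U$ be a 6-block. Call a pair claimed by $U$ *medium* if a 4-block is attached to $U$ there. Call it *heavy* if a block of size 1, 2, 3 or 6 is attached there, or if a long block is attached there together with all members of its ladder of size at most $k-6$.

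By Lemma 2(c), a pair freed in $U$ by $S$ contributes $6/7$ to the gain of $S$ if it is neither heavy nor medium. It contributes at least $5/14$ if it is not heavy.

By Lemma 3 with $d=6$ and (L2), there are at most six heavy pairs. If a pair $p_0$ is medium, then at most two other pairs are heavy. To see this, note that since there is no 12-block, none of the other pairs carries a diamond or a 6-block, at most one carries an edge, and at most one carries a 3-block. If one of them carries a long block, then none of the rest carries an edge or a long block, by (L1) and (L2).

If there are at most three medium pairs, it follows that at most six pairs are heavy or medium. Then $U$ has gain at least $22\cdot\frac67>18$ and is reducible.

So there are at least four medium pairs. One of them is not heavy, and hence there are at most two heavy pairs in all.

Suppose $U$ contains a 4-block $C$. The blocks of $U\setminus C$ claim six pairs, at least four of which are not claimed by $C$. So $C$ frees 22 pairs, and at most nine of these are not claimed by $C$. At most one pair claimed by $C$ is medium, since $4+4+4=12$. The gain of $C$ is therefore at least $20\cdot\frac67-10\cdot\frac12>12$, so $C$ is reducible.

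Suppose $U$ contains no 4-block. Two 5-blocks in $U$ would meet in a 4-block, so there is $f\in U$ such that $U\setminus f$ is not a block. The maximal blocks of $U\setminus f$ are disjoint, have size at most 3, and have total size 5. They claim at most 16 pairs. Thus $f$ frees at least 12 pairs and has gain at least $10\cdot\frac5{14}>3$, a contradiction.

### Step 3: the deficit

A pair lying in $m\ge1$ edges is the spine of $\binom m2\ge m-1$ diamonds. So the shadow has size at least $3|G|$ minus the number of diamonds. For each tip pair outside the shadow, select one diamond with that tip pair. Then
$$|P_{\le2}(G)|\ge3|G|-\#\{\text{unselected diamonds}\}.$$
It suffices to pay 1 for each unselected diamond, taking at most $1/N$ from each edge and at most $w_G(p)$ from each pair $p\notin P_{\le2}(G)$.

Associate a block with each unselected diamond $D$ as follows.

- If its tip pair is outside the shadow, take the copy of $Q$ that $D$ forms with the selected diamond. No third diamond has this tip pair, by Step 2.
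- Otherwise fix an edge $e$ through its tip pair, giving a copy $D+e$ of $R$. If a far pair of this copy lies in an edge, fix such an edge $f$ and take $D+e+f$. If not, take $D+e$.

Call the 4-blocks obtained *quads* and the 3-blocks obtained *seeds*. Each determines its unselected diamond.

A quad $C$ claims exactly four pairs outside $P_{\le2}(C)$, which we call its *spare* pairs. A copy of $Q$ contains no 3-block, and the only 3-block in $D+e+f$ is $D+e$. So no quad contains a seed. By Lemma 2(a), two quads with a common spare pair are disjoint.

### Step 4: paying for seeds

For each seed we define a partial map $\psi$ from $F_k$ to $G$. First map $R$ onto the seed. Then process the open pairs of level at most $h$ in order of level. Call $p$ *reached* if $I_p$ has been mapped. If $p$ is reached and $\psi(p)$ is a tip pair in $G$, map $D_p$ onto a diamond with that tip pair. Any other reached pair is *missing*. The mapped part is an ideal $M$.

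On every ideal $I\subseteq M$ with $|I|<k$, the map $\psi$ is an isomorphism onto its image. This follows by induction. The image of the previous ideal contains no diamond with the new tip pair, so the new diamond is attached and has a new spine.

Any two edges of $M$, and any two reached pairs, lie in a common ideal in $M$ of size at most $2(h+2)-3=k-1$. Hence their images are distinct.

Each seed receives the first type in the following table that applies to it.

| Type | Condition | Payment taken (from the images under $\psi$) |
|---|---|---|
| 0 | both far pairs are missing | $1/2$ from each |
| 1 | one far pair is missing | 1 from it |
| 2 | at least seven pairs of level 5 are missing | $1/7$ from each of seven of them |
| 3 | a pair of level at most $k/4$ is missing | 1 from a missing pair of least level |
| 4 | all other seeds | $1/7$ from each missing pair, and $1/N$ from each edge of $M$ |

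For type 4, every unmapped diamond $D_q$ has $q=p$ or $D_p\subseteq I_q$ for some missing $p$. By Lemma 7(b), each missing pair accounts for at most $2\nu/7<N/7$ unmapped edges. So every seed receives at least 1.

One adjustment is needed when several type 4 seeds $D_1+e,\dots,D_m+e$ have the same root. Only the first takes from $e$. For $i\ge2$, choose a pair $q_i$ joining the spines of $D_1$ and $D_i$. If $q_i$ is the tip pair of a diamond, the $i$th seed takes $1/N$ from one edge of that diamond. Otherwise it takes $1/N$ from $q_i$.

A seed *uses* the pairs from which it takes weight. A type 4 seed also uses the images of all its reached pairs, and its pair $q_i$ if it has one.

Each used pair $\psi(p)$ comes with a ladder, consisting of the images of a chain of ideals in $M$ that starts at $I_p$. We take the following ranges.

| Type | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| From | 3 | 3 | 5 | the level $c$ of $p$ | at most $h$ |
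| To | 3 | 5 | 7 | $6c-11$ | $k-1$ |

To justify the last two columns, consider a seed of type 3 or 4 with no missing pair of level below an odd number $c$, where $5\le c\le h$. Then $|M|\ge6c-11$. Indeed, $|M|\ge19$ for $c=5$, $|M|\ge31$ for $c=7$, and each further level adds at least 12 edges. For type 4, take $c$ to be the least odd number above $k/4$, so that $6c-11\ge4c-1>k$. For type 3, note that the first block of the ladder is long.

For $q_i$ we use the blocks $\psi(I)+D_1$, where $\psi$ is the map of the $i$th seed. They give a ladder from 5 to $k-1$.

Every member of each of these ladders is a bush with the same root as the seed. It claims the used pair but does not have it in its shadow.

**Claim 1.** No used pair lies in the shadow of $G$.

*Proof.* For types 0 and 1 this is part of the definition of a seed. For the other types, an edge through the pair would be attached to every member of its ladder. This gives a 6-block for type 2, contradicts (L1) for type 3, and gives a $k$-block for type 4. ∎

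**Claim 2.** If two seeds use the same pair, their types are 0 and 2.

*Proof.* First suppose that the seeds have the same root $e$. Take images $\psi(I)$ and $\psi'(I')$ of ideals of size at most $h$, one for each seed. Their intersection is a block containing $e$. By Lemma 6, it is $e$ or contains the first seed. The latter is impossible, because the only 3-block in $\psi'(I')$ is the second seed. So the two images share only the vertices of $e$.

It follows that images of reached pairs of different seeds with root $e$ are distinct. The pairs $q_i$ join the spines of two different seeds, so they differ from all these images and from each other. Thus the roots must be different.

Suppose one seed has type 4. Let $B$ run through its ladder, and let $A'$ be the first block of the other ladder. Whenever $|B+A'|\le k$, the intersection $B\cap A'$ is empty or a block claiming the used pair, and so is not a single edge. If its size were odd, then by Lemma 6 each root would be its unique edge lying in none of its diamonds. As the roots differ, $|B+A'|$ is even. These sizes start at most at $2h<k$ and increase by at most 2 at each step, and $|B|$ reaches $k-1$. So we obtain a $k$-block, a contradiction.

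Otherwise the pair is missing for both seeds. By Lemma 6, any sub-block of a ladder member that claims the pair contains the corresponding seed. Hence members of the two ladders are disjoint whenever their total size is at most $k$. Two seeds of types in $\{0,1\}$ give a 6-block. Type 2 with type 1 or 2 gives a 12-block, as $7+5=12$. Type 3 with any of the types 0 to 3 contradicts (L1) or (L2). ∎

**Claim 3.** No edge gives more than $1/N$.

*Proof.* Each charged edge lies in a bush of size $k-1$ rooted at the root of the seed that charges it. For an edge of $\psi(M)$, take the image of a suitable ideal. For a diamond at $q_i$, attach it to the ladder member of size $k-3$.

Since there is no $k$-block, no edge is attached to this bush. So a charged root lies in no diamond of $G$, and every other charged edge lies in exactly one diamond of $G$.

Roots are charged only once, by the adjustment. For any other charged edge, its diamond determines the seed. If the tip pair is in the shadow, then by Claim 1 the diamond is the seed's own. Otherwise the seed uses the tip pair, and Claim 2 applies. ∎

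### Step 5: paying for quads

Let $C$ be a quad. None of its spare pairs is a tip pair, since there is no 6-block. Call a spare pair *bad* if it is

- (a) in the shadow of $G$,
- (b) spare for another quad,
- (c) used by a seed of type 1, or
- (d) used by a seed of type 3.

In each case the corresponding edge, quad, or ladder members of size at most $k-4$ are attached to $C$. For (c) and (d), a nonempty intersection would contain the seed, and no quad contains a seed. The same holds for the ladders of seeds of types 0 and 2.

Each of (a)–(d) occurs for at most one spare pair. This follows from $4+1+1=6$, $4+4+4=12$, $4+3+5=12$ and (L2), respectively. At distinct pairs, (d) cannot occur together with (a) or (c), by (L1). Nor can (a), (b) and (c) occur at three distinct pairs, since $4+1+4+3=12$.

So at most two spare pairs are bad. The quad takes $1/2$ from each of two spare pairs that are not bad.

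### Step 6: no pair gives too much

All charged pairs lie outside $P_{\le2}(G)$, and each is charged by at most one quad.

- A pair charged by a seed of type 1 or 3 has weight 1, and nothing else charges it.
- A pair charged by a seed of type 0 has weight 1. It may also be charged by a quad or by a seed of type 2. It cannot be charged by both, since the three disjoint blocks would form a block of size $3+4+5=12$. So it gives at most 1.
- Any other pair gives at most $1/7$ to seeds. If it also gives $1/2$ to a quad, then it has weight at least $9/14=1/7+1/2$.

Therefore $W(G)\ge(3-1/N)|G|$, a contradiction. Hence $\pi(k)\le N/(6N-2)$.

The upper bounds of Sections 4–6 match the lower bounds of Section 3. This proves Theorem 1. ∎

## References

1. L. Bodnár, O. Pikhurko, S. Sun, Y. Wang and J. Zeng, *The quadratic Brown–Erdős–Sós problem for 3-uniform hypergraphs with 8 and 9 edges*, arXiv:2610.03323.
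2. W. G. Brown, P. Erdős and V. T. Sós, *Some extremal problems on $r$-graphs*, in New Directions in the Theory of Graphs, Academic Press, 1973, 53–63.
3. Chao, Huang and Liu, preprint, 2026, as cited in [1].
4. M. Delcourt and L. Postle, *The limit in the $(k+2,k)$-problem of Brown, Erdős and Sós exists for all $k\ge2$*, Proc. Amer. Math. Soc. 152 (2024), 1881–1891.
5. S. Glock, *Triple systems with no three triples spanning at most five points*, Bull. Lond. Math. Soc. 51 (2019), 230–236.
6. S. Glock, F. Joos, J. Kim, M. Kühn, L. Lichev and O. Pikhurko, *On the $(6,4)$-problem of Brown, Erdős, and Sós*, Proc. Amer. Math. Soc. Ser. B 11 (2024), 173–186.
7. S. Glock, J. Kim, L. Lichev, O. Pikhurko and S. Sun, *On the $(k+2,k)$-problem of Brown, Erdős and Sós for $k=5,6,7$*, Canad. J. Math. (2025), arXiv:2403.04474.
8. P. Lemke and D. Kleitman, *An addition theorem on the integers modulo $n$*, J. Number Theory 31 (1989), 335–345.
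9. O. Pikhurko and S. Sun, *On the quadratic 8-edge case of the Brown–Erdős–Sós problem*, arXiv:2506.01739.
10. C. Shangguan, *Degenerate Turán densities of sparse hypergraphs II: a solution to the Brown–Erdős–Sós problem for every uniformity*, SIAM J. Discrete Math. 37 (2023).
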